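\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Splitting the Structure Sets of All\\ Multiaxial $U(n)$-Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sub}{\subset}
\newcommand{\pa}{\partial}
\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\E}{\mathsf{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}
\maketitle

\section{Introduction}

Surgery theory has produced detailed classifications of finite group actions on manifolds, but much less is known about actions of connected groups. Among these, the multiaxial actions are the best understood. Smooth multiaxial actions on homotopy spheres were classified up to concordance, in a range of dimensions, by Davis, Hsiang and Morgan \cite{davis,dh,dhm}.

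The topological classification was taken up by Cappell, Weinberger and Yan \cite{cwy}. They found that the isovariant structure set of a multiaxial $U(n)$-manifold $M$ splits into classical pieces, indexed by every second stratum. Their result depends on a parity. In the even case it is unconditional. In the odd case it requires $M$ to be \emph{extendable}, that is, to be the fixed set $W^{U(1)}$ of a multiaxial $U(n+1)$-manifold $W$, and they ask whether this condition can be dropped. The present paper shows that it can. We obtain one formula for all multiaxial manifolds, including those in which the parity changes from place to place.

A $U(n)$-manifold $M$ is \emph{multiaxial} if the isotropy group of each point $x$ is the unitary group of a subspace $V_x\sub{\bb C}^n$, and each orbit type is locally flat in the higher strata. The basic examples are the manifolds locally modeled on $k\rho_n\oplus j\epsilon$, where $\rho_n$ is the defining representation and $\epsilon$ is the trivial one. We take $M$ to be closed and connected. We also assume that there are free orbits, since the general case reduces to this one by passing to a fixed set \cite[Lemma 2.1]{cwy}. In the linear model, this means $k\ge n$.

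The orbit space $X=M/U(n)$ has closed strata $X_{-i}=M^{U(i)}/U(n-i)$. For $i\ge1$, the link of a component of $X_{-i}$ in $X_{-i+1}$ is homotopy equivalent to a complex projective space. We call its complex dimension the \emph{gap} of the component. Write
\[
X_{-i}=O_i\sqcup E_i,\quad i\ge 1,
\]
where $O_i$ consists of the components of odd gap and $E_i$ of those of even gap. Put $O_0=X$. The gap grows by one at each step down, so that $E_{i+1}\sub O_i$.

The isovariant structure set $S_{U(n)}(M)=S(X)$ classifies the $U(n)$-manifolds isovariantly simple homotopy equivalent to $M$. As in \cite{cwy}, homology manifold strata are allowed, and the structure set is computed by the stratified surgery fibration of \cite{we}. Its geometric interpretation is subject to the usual restrictions on low dimensional strata, which play no role in our proofs. Let $S^{\alg}_d(Y)$ be the $d$-th homotopy group of the fibre ${\bb S}^{\alg}(Y)$ of the assembly map ${\bb H}(Y;{\bb L})\to{\bb L}(\pi_1Y)$, and similarly for pairs. When $d$ is omitted, it is the dimension of $Y$, taken component by component.

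\begin{theorem}\label{main}
For any multiaxial $U(n)$-manifold $M$, there is a natural splitting
\[
S_{U(n)}(M)=\bigoplus_{i=0}^n S^{\alg}(O_i,E_{i+1}).
\]
It is induced by a homotopy equivalence of spectra.
\end{theorem}

If $M$ is modeled on $k\rho_n\oplus j\epsilon$, then the gap of $X_{-i}$ is $k-n+i-1$. For even $k-n$, the theorem is part 1 of \cite[Theorem 1.1]{cwy}. For odd $k-n$, it answers the question above.

\begin{corollary}\label{odd}
If $M$ is modeled on $k\rho_n\oplus j\epsilon$, with $k>n$ and $k-n$ odd, then
\[
S_{U(n)}(M)=S^{\alg}(X)\oplus\bigoplus_{i\ge1}S^{\alg}(X_{-2i+1},X_{-2i}).
\]
\end{corollary}

Extendability is a real restriction, even for smooth actions with a single local model.

\begin{theorem}\label{example}
For any $k>n\ge1$ and $j\ge5$, there is a closed, simply connected, smooth $U(n)$-manifold modeled on $k\rho_n\oplus j\epsilon$ that is not extendable.
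\end{theorem}

The splitting also solves the replacement problem for each stratum. This asks which structures on the fixed set $M^{U(i)}$ are restrictions of structures on $M$.

\begin{theorem}\label{replace}
Suppose $M$ is a multiaxial $U(n)$-manifold and $1\le i\le n$. Then the restriction $S_{U(n)}(M)\to S(O_i)$ is split surjective. The cokernel of the restriction
\[
S_{U(n)}(M)\to S_{U(n-i)}(M^{U(i)})=S(O_i)\oplus S(E_i)
\]
is isomorphic to the image of $S^{\alg}_{d-1}(E_i)\to S^{\alg}_{d-1}(O_{i-1})$, where $d$ is the dimension of $O_{i-1}$, taken component by component.
\end{theorem}

In particular, fix $k\ge n\ge i\ge1$. Then every structure on $M^{U(i)}$ extends, for every $M$ modeled on some $k\rho_n\oplus j\epsilon$, if and only if $k-n+i$ is even. The positive half was proved in \cite[Theorem 1.3]{cwy}, assuming extendability when $k-n$ is odd. Without that assumption, the bottom stratum $i=n$ was treated in \cite{cw2,cwy2}. Likewise, for the circle, the fixed components of odd gap were split off in \cite[Theorem 1.2]{cwy}.

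The proof has two parts. In Section \ref{ih}, we show that the orbit space satisfies integral Poincar\'e duality in intersection homology along the strata of odd first gap. The local calculation takes place inside equivariant cohomology and reduces to a Koszul complex. In Section \ref{general}, we show that such duality gives a retraction of $S(X)$ onto $S^{\alg}(X)$. An intersection pairing is only symmetric, whereas surgery obstructions are quadratic, and the difference matters at the prime $2$. We get around this by means of visible $L$-theory, whose assembly map has the same fibre as the quadratic one \cite{weiss,ra}.

The idea of splitting stratified structure sets by intersection homology is due to Cappell and Weinberger \cite{cw1}, who treated strata of even codimension; see also \cite[Chapter 12]{we}. Albin and Piazza \cite{ap} map the Browder--Quinn sequence of a Witt space to the analytic surgery sequence after inverting $2$. Placing the intersection cohomology of a quotient inside equivariant cohomology is familiar from symplectic geometry, as in \cite{kiem}. For the strata of even first gap we use the results of \cite{cwy}, whose numbering we quote from the arXiv version.

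Section \ref{structure} proves Theorems \ref{main} and \ref{replace}, and Section \ref{nonext} proves Theorem \ref{example}. Section \ref{quat} carries the splitting over to $Sp(n)$. Orthogonal actions, whose links are not simply connected, are not treated.

\section{Strata of Multiaxial $U(n)$-Manifolds}
\label{strata}

Let $X^{-i}=X_{-i}-X_{-i-1}$ be the pure strata, and let $M^{-i}$ be their preimages in $M$. The \emph{first gap} of a point of $X_{-1}$ is the gap of the component of $X_{-1}$ containing it. We use the following facts from \cite[Sections 2--5]{cwy}. For locally linear actions, the local statements can be read off from the slice representations.
\begin{enumerate}
\item[(M1)] $M^{U(l)}$ is a multiaxial $U(n-l)$-manifold with orbit space $X_{-l}$.
\item[(M2)] Near a point of $X^{-i}$ with first gap $r$, and for $1\le l\le i$, the gap of $X_{-l}$ is $r+l-1$, and $\dim M^{U(l-1)}-\dim M^{U(l)}=2(r+n)$.
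\item[(M3)] $X$ is homotopically stratified \cite{quinn}. Its strata have block neighborhoods with conical fibres, and the pure strata of its links are connected and simply connected. Consequently, removing a closed union of lower strata from an open subset of $X$ does not change the fundamental groupoid.
\end{enumerate}
In the situation of (M2), put
\[
\kappa=r+i,\qquad c=i^2+2ri.
\]
Then $M^{-i}$ has codimension $2\kappa i$ in $M$, and $X^{-i}$ has codimension $c$ in $X$. The number $\kappa$ does not change when $M$ is replaced by $M^{U(l)}$ with $l<i$.

We do not assume local linearity, but we can always map to a linear model. Identify $N\rho_i$ with $\Hom({\bb C}^N,{\bb C}^i)$. The map $\xi\mapsto\xi^*\xi$ identifies its orbit space with the cone $R_i$ of positive semidefinite Hermitian $N\times N$ matrices of rank at most $i$. Over each orbit type, the subspaces $V_x$ form an equivariant vector bundle $V$, and hence a vector bundle on the Borel construction.

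\begin{lemma}\label{model}
For large $N$, there is a map $\psi$ from a neighborhood of $X^{-i}$ to $R_i$ that takes $X^{-(i-m)}$ into the matrices of rank $m$, for $0\le m\le i$. It is covered by a map of Borel constructions that pulls back $V$ to $V$. The restriction of $\psi$ to $X_{-l}$ is the corresponding map for $M^{U(l)}$.
\end{lemma}

\begin{proof}
The spaces $V_x^\perp$ form a vector bundle over each pure stratum of $X$. This bundle is spanned by finitely many sections, because the base is finite dimensional. A section is an equivariant map from the orbit type to ${\bb C}^n$. Scale it to tend to zero at the lower strata, extend it by zero to those strata, and extend it to $M$ by the Tietze--Gleason theorem. Together these maps form an equivariant map $\phi\colon M\to\Hom({\bb C}^N,{\bb C}^n)$ such that the image of $\phi(x)$ is $V_x^\perp$.

Near $M^{-i}$, the $i$ smallest eigenvalues of $\phi(x)\phi(x)^*$ are separated from the others. The sum $T_x$ of their eigenspaces contains $V_x$, and $T$ is an equivariant bundle of rank $i$. Project $\phi(x)$ to $T_x$ and express the result in a unitary frame of $T_x$. This gives a $U(n)$-invariant and $U(i)$-equivariant map from the frame bundle of $T$ to $N\rho_i$. The orthogonal complement of the image of this matrix corresponds to $V_x$. The induced maps of orbit spaces and Borel constructions have the stated properties.
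\end{proof}

\section{Intersection Homology of the Orbit Space}
\label{ih}

All functors on sheaves are derived. If $\iota\colon\Sigma\to X$ is the inclusion of a component of a pure stratum, then $H^*(\Sigma;\iota^!{\mc B})$ is the cohomology of ${\mc B}$ with supports along $\Sigma$. We write ${\bb Z}_{X^0}$ for the constant sheaf on the top pure stratum, extended by zero.

\begin{definition*}
Suppose $X$ is a stratified space satisfying (M3). A bounded complex of sheaves ${\mc F}$ on $X$ is a \emph{duality complex} if ${\mc F}|X^0={\bb Z}$ and the following hold for each component $\Sigma$ of a lower pure stratum, of codimension $c$.
\begin{enumerate}
\item The cohomology sheaves of $\iota^*{\mc F}$ and $\iota^!{\mc F}$ are constant, free and finitely generated. Those of $\iota^*{\mc F}$ lie in degrees at most $(c-2)/2$.
\item The sheaf $H^c(\iota^!{\bb Z}_{X^0})$ is constant, and the pairing
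\begin{equation}\label{pairing}
\iota^*{\mc F}\otimes\iota^!{\mc F}\to\iota^!({\mc F}\otimes{\mc F})\to{\bb Z}[-c]
\end{equation}
is perfect.
\end{enumerate}
\end{definition*}

The last map in \eqref{pairing} is obtained as follows. The stalk of $H^t(\iota^!{\bb Z}_{X^0})$ is $H_c^{t-1}(L^0)$, where $L^0$ is the top pure stratum of the link. It is ${\bb Z}$ for $t=c$ and zero for $t>c$. On a singular stratum of codimension $c'\le c$, the complex ${\mc F}\otimes{\mc F}$ lies in degrees at most $c'-2$. Such a stratum contributes to $\iota^!({\mc F}\otimes{\mc F})$ only in degrees at most $(c'-2)+(c-c')$. Hence ${\bb Z}_{X^0}\to{\mc F}\otimes{\mc F}$ induces an isomorphism on $H^t\iota^!$ for $t\ge c$, and we project to the top cohomology sheaf.

The conditions force $\iota^!{\mc F}$ to lie in degrees at least $(c+2)/2$. Therefore a duality complex is the middle perversity intersection complex of \cite{gm}, and in particular it is canonical.

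\begin{theorem}\label{duality}
If $X$ is the orbit space of a multiaxial $U(n)$-manifold, then $X-E_1$ carries a duality complex.
\end{theorem}

The proof rests on three propositions. The first is algebraic. Let $\Gamma^l=H^*(BU(l))$ be the ring of symmetric polynomials in variables $y_1,\dots,y_l$ of degree $2$. Let $\Gamma^l_s$ be the subgroup of polynomials in which all exponents are at most $s$. Define $\pa_a\colon\Gamma^l\to\Gamma^{l-1}$ by
\[
g(x,y_1,\dots,y_{l-1})=\sum_{a\ge0}x^a\,\pa_ag.
\]
Let $\Lambda_\kappa$ be the exterior algebra on $e_0,\dots,e_{\kappa-1}$, with $e_a$ of degree $2a+1$. For fixed $i\ge1$, we have a complex
\[
K_\kappa^m=\Lambda^m_\kappa\otimes\Gamma^{i-m},\quad 0\le m\le i,\qquad
d(\omega\otimes g)=\sum_{a<\kappa}\omega e_a\otimes\pa_ag.
\]
For $s<\kappa$, it has the subcomplex $K_{\kappa,s}^m=\Lambda^m_\kappa\otimes\Gamma_s^{i-m}$.

\begin{proposition}\label{koszul}
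The cohomology of $K_\kappa$ is concentrated at $m=0$, where it is the ideal generated by $(y_1\cdots y_i)^\kappa$. The cohomology of $K_{\kappa,s}$ is concentrated at $m=i$, where it has the basis $e_{a_1}\cdots e_{a_i}$ with $s<a_1<\dots<a_i<\kappa$.
\end{proposition}

\begin{proof}
The monomial symmetric functions form a basis of $\bigoplus_l\Gamma^l$, indexed by finite multisets of exponents $a\ge0$. The operator $\pa_a$ deletes one copy of $a$, and gives zero if there is none. So the sum of our complexes over all $i\ge0$ is a tensor product, with one factor for each $a$.

Suppose both the generator $e_a$ and the exponent $a$ are allowed. Then the factor has a basis $\gamma_p,e_a\gamma_p$ for $p\ge0$, with $d\gamma_p=e_a\gamma_{p-1}$ and $d\gamma_0=0$. It is chain homotopy equivalent to ${\bb Z}\gamma_0$. The other factors have zero differential. They consist of the exponents $a\ge\kappa$ in the first complex, and of the generators $e_a$ with $s<a<\kappa$ in the second.
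\end{proof}

Let ${\mc A}$ be the direct image of ${\bb Z}$ under the projection $EU(n)\times_{U(n)}M\to X$. By the Leray--Hirsch theorem, the characteristic classes of $V$ identify ${\mc A}|X^{-l}$ with the constant complex $\Gamma^l$.

Fix a component $\Sigma$ of $X^{-i}$. For a complex ${\mc B}$ defined near $\Sigma$, let ${\mc B}_m$ be its restriction to $X^{-(i-m)}$, extended by zero. Filtering by strata gives a spectral sequence
\[
\E_1^m({\mc B})=H^*(\Sigma;\iota^!{\mc B}_m)\Longrightarrow H^*(\Sigma;\iota^!{\mc B}),\quad 0\le m\le i.
\]
The differential $d_t$ raises $m$ by $t$ and the degree by one. There is also a version for the stalks at a point of $\Sigma$. In both versions, $\E_1^m({\mc A})=\E_1^m({\bb Z})\otimes\Gamma^{i-m}$.

\begin{proposition}\label{linear}
For the vertex of $R_i=N\rho_i/U(i)$, the complex $(\E_1({\mc A}),d_1)$ is $K_N$, up to signs depending only on $m$.
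\end{proposition}

\begin{proof}
By scaling invariance, supports at the vertex may be replaced by compact supports. The matrices of rank $m$ form a bundle over the Grassmannian $G(m,N)$. Its fibre is the cone of positive definite forms, which is homeomorphic to ${\bb R}^{m^2}$. Hence $\E_1^m({\bb Z})=H^{*-m^2}(G(m,N))$. We identify this with $\Lambda_N^m$ by
\begin{equation}\label{schur}
e_{a_1}\cdots e_{a_m}\longmapsto
\frac{\det(x_p^{a_q})}{\prod_{p<q}(x_q-x_p)}=s_{(a_m-m+1,\dots,a_2-1,a_1)},\quad a_1<\dots<a_m.
\end{equation}
Here the $x_p$ are the Chern roots of the tautological bundle, and $s_\mu$ is the Schur polynomial.

To compute $d_1$, consider the pairs $(W,B)$, where $W\in G(m+1,N)$ and $B$ is a positive semidefinite form on $W$ of rank at least $m$. They form a manifold with boundary that maps properly to the union of the strata of ranks $m$ and $m+1$. The interior maps homeomorphically to the upper stratum. The boundary is an ${\bb R}^{m^2}$-bundle over the manifold of flags $W'\sub W$, where $W'$ is the image of $B$. So $d_1$ is the pullback to this boundary, followed by the connecting map to the interior.

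For a matrix $\xi$, the space $V$ is complementary to the image of $\xi$, and this image is isomorphic to the image of $\xi^*\xi$. As an interior point tends to the boundary, the line $W/W'$ therefore joins $V$. In other words, over a collar, the Borel construction is the fibrewise mapping cylinder of the map $BU(i-m-1)\to BU(i-m)$ that adds the line $W/W'$. The induced map on coefficients is $g\mapsto\sum x^a\pa_ag$, with $x=c_1(W/W')$.

The connecting map with constant coefficients is Poincar\'e dual to the map on homology induced by the inclusion of the boundary. It is thus the Gysin map from the flag manifold to $G(m+1,N)$. By the projective bundle formula, the Gysin map divides by $\prod_p(x-x_p)$ and symmetrizes, up to sign. Under \eqref{schur}, it sends $\omega x^a$ to $\pm\omega e_a$.
\end{proof}

Lemma \ref{model} now gives, for any multiaxial manifold, maps $\psi^*\colon\Lambda^m_N\to\E_1^m({\bb Z})$ such that $\psi^*\otimes1\colon K_N\to\E_1({\mc A})$ is a chain map. We take $N\ge\kappa$.

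\begin{proposition}\label{local}
On the stalks at a point of $\Sigma$, the map $\psi^*$ kills the monomials involving some $e_a$ with $a\ge\kappa$, and induces an isomorphism $\Lambda^m_\kappa\cong\E_1^m({\bb Z})$.
\end{proposition}

\begin{proof}
We work with stalks and induct on $m$, the case $m=0$ being trivial. The statement concerns only $X_{-(i-m)}$. After replacing $M$ by $M^{U(i-m)}$, we may assume $m=i$. By induction, $\E_1({\mc A})$ agrees with $K_\kappa$ at the positions below $i$.

The submanifold $M^{-i}$ has codimension $2\kappa i$. By the Thom isomorphism, the abutment is a free $\Gamma^i$-module of rank one. The edge map to $\E_1^0=\Gamma^i$ sends its generator to the Euler class $e$, of degree $2\kappa i$.

We claim that $e$ is nonzero modulo every prime $p$. Let $M'$ be a small invariant neighborhood of the orbit. The diagonal subgroup $H=({\bb Z}/p)^i$ of $U(i)$ has the same fixed points as $U(i)$, so it has none in $M'-M^{-i}$. By the localization theorem \cite{hsiang}, some product of nonzero linear forms in the $y$'s vanishes in $H^*_H(M'-M^{-i};{\bb Z}/p)$. This product then comes from a multiple of the Thom class. Restricting to a fixed point shows that it is a multiple of $e$, which proves the claim.

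It follows that the edge map is injective. Thus $\E_\infty^0=(e)$, and $\E_\infty^m=0$ for $m>0$. Moreover, $e=\pm(y_1\cdots y_i)^\kappa$. For $i=1$, this follows from the degree and the claim. For $i\ge2$, we also use that $e$ lies in $\E_2^0$, which is the ideal generated by $(y_1\cdots y_i)^\kappa$ by Proposition \ref{koszul}.

Therefore $\E_2^0=\E_\infty^0$. By Proposition \ref{koszul}, we also have $\E_2^m=0$ for $0<m<i-1$. So there are no higher differentials, and $\E_2^m=0$ for all $m>0$. This means that $d_1\colon K_\kappa^{i-1}\to\E_1^i$ is onto and has the same kernel as $d\colon K_\kappa^{i-1}\to\Lambda_\kappa^i$. The resulting isomorphism $\Lambda^i_\kappa\cong\E_1^i$ is compatible with the maps from $\Lambda_N^i$, because $K_N^{i-1}\to\Lambda_N^i$ is onto.
\end{proof}

The classes from $\psi^*$ are defined along all of $\Sigma$. So the proposition identifies $\iota^!{\bb Z}_m$ with the constant complex $\Lambda_\kappa^m$, and globally we have
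\begin{equation}\label{global}
\E_1({\mc A})=H^*(\Sigma)\otimes K_\kappa.
\end{equation}
The differential is $H^*(\Sigma)$-linear and agrees with $1\otimes d$ modulo $H^{>0}(\Sigma)$. On $H^*(\Sigma)\otimes K_{\kappa,s}$ it agrees with $1\otimes d$ exactly, because only the $\pa_a$ with $a\le s<\kappa$ act there. Filtering by the degree in $H^*(\Sigma)$ and using Proposition \ref{koszul}, we get $\E_2^m({\mc A})=0$ for $m>0$.

\begin{proof}[Proof of Theorem \ref{duality}]
We work on $X-E_1$. Along each component of $O_1$, write the first gap as $r=2s+1$. We construct a complex ${\mc F}$ and a map ${\mc F}\to{\mc A}$ whose restriction to each $X^{-l}$ is the inclusion of constant complexes $\Gamma_s^l\sub\Gamma^l$. On $X^0$, take ${\mc F}={\mc A}={\bb Z}$.

Suppose this has been done on the complement of $X_{-i}$. Let ${\mc Q}$ be the cone of ${\mc F}\to{\mc A}$ there, and let $j_!$ be the extension by zero from this complement. To extend over a component $\Sigma$ of $X^{-i}$, it suffices to lift the attaching map
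\[
\delta\colon\iota_*\Gamma^i_s\to\iota_*\iota^*{\mc A}\to j_!j^*{\mc A}[1]
\]
to $j_!{\mc F}[1]$. The fibre of the lift is then the new ${\mc F}$, and the morphism of triangles gives its map to ${\mc A}$. So we must show that, for each homogeneous $g\in\Gamma_s^i$, the class $\delta g$ vanishes in $H^*(\Sigma;\iota^!j_!{\mc Q})$. This class has degree at most $2is+1$.

By \eqref{global} and the inductive hypothesis, there is a short exact sequence of complexes
\[
0\to H^*(\Sigma)\otimes K_{\kappa,s}^{m}\to\E_1^{m}({\mc A})\to\E_1^m(j_!{\mc Q})\to0,\quad 1\le m\le i.
\]
The leading term of $\delta g$, at $m=1$, is $d_1g$. It lies in the subcomplex and so vanishes in the quotient. For $m\ge2$, the long exact sequence embeds $\E_2^m(j_!{\mc Q})$ in $H^*(\Sigma)\otimes H^{m+1}(K_{\kappa,s})$, with the degree raised by one. By Proposition \ref{koszul}, this group lies in degrees at least
\[
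\deg(e_{s+1}\cdots e_{s+i})=i^2+2i(s+1)>2is+2.
\]
So the positions $m\ge2$ contribute nothing in the degree of $\delta g$, and the class vanishes. This completes the construction.

It remains to check the two conditions. The complex $\iota^*{\mc F}=\Gamma_s^i$ lies in degrees at most $2is$, and $c-4is=i^2+2i>2$. The spectral sequence for the stalks of $\iota^!{\mc F}$ starts with $K_{\kappa,s}$. By Proposition \ref{koszul}, the map
\[
\Lambda_\kappa^i=H^*(\iota^!{\bb Z}_{X^0})\to H^*(\iota^!{\mc F})
\]
is the quotient by the monomials involving some $e_a$ with $a\le s$. Hence these cohomology sheaves are constant, free and finitely generated.

By naturality, the pairing \eqref{pairing} is induced by the action of $\Gamma_s^i\sub H^*(\iota^*{\mc A})$ on $H^*(\iota^!{\bb Z}_{X^0})$, followed by the projection to the top degree. This action commutes with $\psi^*$. In the linear model, ${\bb C}^i$ is isomorphic to the tautological bundle over the top stratum. So under \eqref{schur}, the action is the cup product in $\Lambda_\kappa^i=H^{*-i^2}(G(i,\kappa))$.

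The group $\Gamma_s^i$ has the basis $s_\lambda$ with $\lambda_1\le s$. The group $H^*(\iota^!{\mc F})$ has the basis $s_\mu$ with $r\ge\mu_1\ge\dots\ge\mu_i\ge s+1$. By Schubert duality in $G(i,i+r)$, the classes $s_\lambda$ and $s_\mu$ pair to $\pm1$ if $\mu_p=r-\lambda_{i+1-p}$ for all $p$, and to zero otherwise. Since $r-s=s+1$, this rule matches the two bases bijectively. The pairing is therefore perfect.
\end{proof}

\section{General Decomposition Theorem}
\label{general}

In this section, $X$ is any compact stratified space with (homology) manifold strata that satisfies (M3). The orientation character $w$ of $X^0$ extends over $X$, and all $L$-theory is twisted by it. All $L$-theory is simple and periodic. We omit the shifts of spectra by the dimensions of strata.

\begin{theorem}\label{split}
Suppose $X_{-1}=Y\sqcup Y'$ is a disjoint union of closed subsets, and $X-Y'$ carries a duality complex. Then the map ${\bb S}(X,\rel X_{-1})\to{\bb S}(X,\rel Y')$ has a natural retraction. Consequently,
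\[
{\bb S}(X,\rel Y')\simeq{\bb S}^{\alg}(X)\oplus{\bb S}(Y),
\]
where the projection to ${\bb S}(Y)$ is the restriction.
\end{theorem}

We first recall what we need from stratified surgery \cite{bq,we}, in the form used in \cite[Section 4]{cwy}. For an open subset $U\sub X$, let ${\bb L}(U)$ be the Browder--Quinn spectrum. Its simplices are ads of transverse stratified normal maps with a transverse reference map to $U$, which are stratified simple homotopy equivalences on a distinguished part of the boundary. If $U$ has one stratum, this is ${\bb L}(\pi_1U)$. A closed union of strata $Y$ gives a fibration
\begin{equation}\label{fib}
{\bb L}(U-Y)\to{\bb L}(U)\to{\bb L}(U\cap Y),
\end{equation}
natural in $U$.

For a functor ${\bb J}$ from the open subsets of $X$ to spectra, let ${\bb S}(X;{\bb J})$ be the fibre of the assembly map ${\bb H}(X;{\bb J}(\loc))\to{\bb J}(X)$. This construction is natural in ${\bb J}$ and preserves fibrations. The functors ${\bb L}(U)$, ${\bb L}(U-Y)$, ${\bb L}(U\cap Y)$ and ${\bb L}(\pi_1U)$ give ${\bb S}(X)$, ${\bb S}(X,\rel Y)$, ${\bb S}(Y)$ and ${\bb S}^{\alg}(X)$, respectively.

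We will use only the spaces underlying a surgery problem, and not its bundle data. Let $P$ be a compact polyhedron with a map $g\colon P\to U$ such that the $P_{-i}=g^{-1}X_{-i}$ are subpolyhedra. Call $g$ \emph{transverse} if, at each point of each $P^{-i}$, it induces a stratified homotopy equivalence from a small open star with $P_{-i}$ removed to a conical neighborhood with $X_{-i}$ removed. Then $g^*$ commutes with $\iota^!$ on complexes that are locally constant along the strata. Indeed, the stalk of the cone of $\iota^!\to\iota^*$ is the cohomology of these deleted neighborhoods.

A \emph{stratified Poincar\'e ad} of dimension $m$ over $U$ is an ad of transverse polyhedra with the following properties, and similarly for all its faces. For each component $\Sigma$ of a pure stratum of codimension $c$, removing a regular neighborhood of the lower strata gives a simple Poincar\'e pair $(\bar\Sigma,\pa\bar\Sigma)$ of dimension $m-c$. Here $\pa\bar\Sigma$ consists of the part in $\pa P$ and the frontier of the neighborhood. Near $\Sigma$, the fundamental class of the top stratum is the transfer of that of $\Sigma$. Let $\Omega(U)$ be the bordism spectrum of these ads. Gluing the domain of a surgery problem to the reversed range, along the given equivalence, defines a natural map
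\[
\beta\colon{\bb L}(U)\to\Omega(U).
\]

As in the classical theory, this involves a choice of finite models. They are obtained by induction on the number of strata. Replace the lowest stratum by a finite complex. Over its simplices, in order of increasing dimension, replace the blocks of the link fibration by polyhedra and cone them off. Then replace the complement of this neighborhood. Both the blocks and the complement have fewer strata. The blocks have simply connected pure strata, so they introduce no finiteness or torsion obstruction. Each step extends a model already given on a transverse subspace, so the construction applies face by face to ads. We may therefore include the model in the data of a simplex without changing the homotopy type of ${\bb L}(U)$.

Next we recall visible $L$-theory \cite{weiss,ra}, in the language of constructible sheaves of \cite{lurie}. Let $P$ be a compact polyhedron mapping to $U$. Let ${\mc B}$ be a bounded complex of sheaves on $P$, constructible for some triangulation and with finitely generated stalks. An $m$-dimensional \emph{symmetric form} on ${\mc B}$ is a homotopy ${\bb Z}/2$-invariant map
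\[
\Gamma(P;{\mc B}\otimes{\mc B}\otimes{\bb Z}^w)\to{\bb Z}[-m].
\]
With $\pi=\pi_1U$, taken componentwise, the \emph{assembly} of ${\mc B}$ is $\Gamma(P;{\mc B}\otimes{\bb Z}\pi)$. The filtration by skeleta gives it a preferred simple type, because the Whitehead group of the trivial group vanishes. This simple type is invariant under subdivision and additive in exact triangles. Let ${\bb V}(U)$ be the cobordism spectrum of symmetric forms whose assembly is a simple Poincar\'e complex. We use two standard results.
\begin{enumerate}
\item[(V1)] The cofibre of the symmetrization $1+T\colon{\bb L}(\pi_1U)\to{\bb V}(U)$ is a homology theory in $U$ \cite{weiss}, \cite[\S\S14--15]{ra}. Hence $1+T$ induces an equivalence ${\bb S}^{\alg}(X)\simeq{\bb S}(X;{\bb V})$.
\item[(V2)] A simple Poincar\'e ad without singular strata has a visible signature, given by the constant sheaf and the fundamental class. For a normal map, the signature of the domain glued to the reversed range is the symmetrization of the surgery obstruction \cite{ra2}, \cite[\S19]{ra}; see also \cite{kmm}. The identification is natural for ads, so it is a homotopy of natural maps of spectra.
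\end{enumerate}
The reason for (V1) is that the Tate construction measuring the difference between symmetric and quadratic forms on ${\mc B}$ depends only on the assembly of ${\mc B}$.

\begin{proposition}\label{signature}
A duality complex ${\mc F}$ on $U$ determines a map $\sigma\colon\Omega(U)\to{\bb V}(U)$, natural for open subsets of $U$. On ads without singular strata, it is the visible signature.
\end{proposition}

\begin{proof}
Let $P$ be a stratified Poincar\'e ad of dimension $m$. We write ${\mc F}$ also for $g^*{\mc F}$, and suppress the twisting by $w$. By transversality, ${\mc F}$ satisfies the two conditions for a duality complex on $P$.

\medskip
\noindent\emph{The form.} A form on the ad of restrictions of ${\mc F}$ to the faces of $P$ is a homotopy invariant map
\[
\tau\colon C=\Gamma(P,\pa P;{\mc F}\otimes{\mc F})\to{\bb Z}[-m].
\]
The forms on the faces are obtained from it by coboundary maps. A singular stratum of codimension $c$ contributes to $C$ only in degrees at most $(m-c)+(c-2)$. Hence $H^t(C)=0$ for $t>m$, and
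\[
H^m(C)=H^m_c(P^0-\pa P;{\bb Z}),
\]
with trivial ${\bb Z}/2$-action. The space of homotopy invariant maps $\tau$ is therefore homotopy discrete, with set of components $\Hom(H^m(C),{\bb Z})$. We take the component given by the fundamental class of $P^0$.

The forms induced on the faces are those given by their own fundamental classes. Since all the spaces of choices are contractible, the forms are coherent under face maps, the structure maps of the spectra, and inclusions of open sets. If there are no singular strata, this is the usual form. It remains to show that the assembly is a simple Poincar\'e complex. The argument below applies equally to each face.

\medskip
\noindent\emph{Duality.} Let $u\colon P-\pa P\to P$ be the inclusion, and let $D$ be Verdier duality. The form is adjoint to a map of constructible complexes
\[
\Phi\colon{\mc F}\to u_*u^*D{\mc F}[-m].
\]
We need the assembly of $\Phi$ to be a simple equivalence. Filter both sides by supports in the subpolyhedra $P_{-i}$. The graded pieces are the maps $\iota_*\iota^!\Phi$, for the components $\Sigma$ of the pure strata. By additivity, it suffices to treat each of them.

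Let $\Sigma$ have codimension $c$, and put $\Sigma^\circ=\Sigma-\pa P$. Since $\iota^!D=D\iota^*$, the map $\iota^!\Phi$ is adjoint to the product $\iota^*{\mc F}\otimes\iota^!{\mc F}\to\iota^!({\mc F}\otimes{\mc F})$, followed by the restriction of $\tau$,
\[
\Gamma_c(\Sigma^\circ;\iota^!({\mc F}\otimes{\mc F}))\to{\bb Z}[-m].
\]
The source has no cohomology above degree $m$. Its $m$-th cohomology is $H_c^{m-c}(\Sigma^\circ;{\bb Z})$, through the last map in \eqref{pairing}. By the compatibility of fundamental classes, the restriction of $\tau$ is the evaluation on the fundamental class of $\Sigma$.

The pairing \eqref{pairing} is perfect. So, up to an isomorphism of complexes of sheaves, $\iota^!\Phi$ is the tensor product of $\iota^!{\mc F}$ with the map
\[
{\bb Z}\to u_*\omega_{\Sigma^\circ}[c-m]
\]
given by this fundamental class, where $\omega$ denotes the dualizing complex. The assembly of the latter map is the cap product
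\[
C^*(\bar\Sigma;{\bb Z}\pi)\to C_{m-c-*}(\bar\Sigma,\pa\bar\Sigma;{\bb Z}\pi),
\]
which is a simple equivalence. Finally, truncation gives $\iota^!{\mc F}$ a finite filtration whose quotients are finite sums of shifted constant sheaves ${\bb Z}$. By additivity again, the assembly of $\iota_*\iota^!\Phi$ is a simple equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
For each open $U\sub X$, we have natural maps
\[
{\bb L}(U-X_{-1})\to{\bb L}(U-Y')\xrightarrow{\beta}\Omega(U-Y')\xrightarrow{\sigma}{\bb V}(U-Y')\to{\bb V}(U).
\]
By (M3), the first term is ${\bb L}(\pi_1U)$. By Proposition \ref{signature} and (V2), the composite is the symmetrization. Taking the fibres of assembly gives
\[
{\bb S}^{\alg}(X)={\bb S}(X,\rel X_{-1})\to{\bb S}(X,\rel Y')\to{\bb S}(X;{\bb V}),
\]
and this composite is an equivalence by (V1). So the first map has a retraction. By \eqref{fib}, its cofibre is ${\bb S}(Y)$.
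\end{proof}

\section{Structure Sets of Multiaxial Actions}
\label{structure}

We return to the orbit space $X$ of a multiaxial manifold. In an open subset $U\sub X-O_1$, all first gaps are even. The result of \cite[Theorem 4.1]{cwy} is the natural splitting
\[
{\bb L}(U)\simeq{\bb L}(\pi_1U,\pi_1(U\cap E_1))\oplus{\bb L}(U\cap O_2).
\]
The projection to the second summand is the restriction. The map from ${\bb L}(U-E_1)={\bb L}(\pi_1U)$ is the usual map to the first summand. As observed in \cite[Section 5]{cwy}, the even gap may vary from one component to another. We apply this to $U-O_1$ for all open $U\sub X$, use (M3), and take the fibres of assembly. The result is
\begin{equation}\label{even0}
{\bb S}(X,\rel O_1)\simeq{\bb S}^{\alg}(X,E_1)\oplus{\bb S}(O_2).
\end{equation}
For $i\ge1$, the space $O_i$ is the orbit space of a union of components of $M^{U(i)}$, and all its first gaps are even by (M2). So the same result gives
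\begin{equation}\label{eveni}
{\bb S}(O_i)\simeq{\bb S}^{\alg}(O_i,E_{i+1})\oplus{\bb S}(O_{i+2}),\quad i\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{duality}, we may apply Theorem \ref{split} with $Y=O_1$ and $Y'=E_1$. It gives a natural section of ${\bb S}(X,\rel E_1)\to{\bb S}(O_1)$. Composing with the map to ${\bb S}(X)$, we get a section of ${\bb S}(X)\to{\bb S}(O_1)$ whose restriction to $E_1$ is trivial. Therefore
\begin{equation}\label{first}
{\bb S}(X)\simeq{\bb S}(X,\rel O_1)\oplus{\bb S}(O_1)
\simeq{\bb S}^{\alg}(X,E_1)\oplus{\bb S}(O_1)\oplus{\bb S}(O_2),
\end{equation}
where the second step is \eqref{even0}. Repeated use of \eqref{eveni} splits ${\bb S}(O_1)$ into the summands with odd $i$, and ${\bb S}(O_2)$ into those with even $i\ge2$.
\end{proof}

Corollary \ref{odd} is the case in which $O_i=X_{-i}$ for odd $i$, and $E_i=X_{-i}$ for even $i\ge2$.

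\begin{proof}[Proof of Theorem \ref{replace}]
By \eqref{first} and \eqref{eveni}, the restriction $S(X)\to S(O_{i-1})\oplus S(O_i)$ is split surjective for $i\ge2$. The same holds for $i=1$, if we read $S(O_0)$ as $S(X,\rel O_1)$ and use the projection in \eqref{first}. In this reading, all structures on $O_0$ below are relative to $O_1$. This proves the first claim. Since $E_i\sub O_{i-1}$, and our section over $O_1$ is trivial on $E_1$, it also shows that the cokernel in question is that of $S(O_{i-1})\to S(E_i)$.

The spectrum ${\bb S}(O_{i-1})$ restricts to ${\bb S}(O_{i+1})$ by a split surjection, and this restriction factors through ${\bb S}(E_i)$. So the cokernel is unchanged if we work relative to $O_{i+1}$. We then have the fibration
\[
{\bb S}(O_{i-1},\rel E_i)\to{\bb S}(O_{i-1},\rel O_{i+1})\to{\bb S}(E_i,\rel O_{i+1}),
\]
whose first map is the usual map ${\bb S}^{\alg}(O_{i-1})\to{\bb S}^{\alg}(O_{i-1},E_i)$. Hence the cokernel is the kernel of $S^{\alg}_{d-1}(O_{i-1})\to S^{\alg}_{d-1}(O_{i-1},E_i)$. This kernel is the image of $S^{\alg}_{d-1}(E_i)$.
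\end{proof}

For $M$ modeled on $k\rho_n\oplus j\epsilon$ with $k-n+i$ even, $E_i$ is empty, and every structure on $M^{U(i)}$ extends. If $k-n+i$ is odd, take $M=F\times S(k\rho_n\oplus\epsilon)$, with the trivial action on $F=S^a\times S^b$ and $a,b\ge5$. Then $E_i=X_{-i}$ and $O_{i-1}=X_{-i+1}$ retract compatibly onto a copy of $F$. So the cokernel contains
\[
S^{\alg}_{d-1}(F)=\tilde H_{d-1}(F;{\bb L})\supset L_{d-1-a}({\bb Z}).
\]
We can choose $b$ so that $d-1-a$ is divisible by $4$, and then the cokernel is infinite. This proves the assertion following Theorem \ref{replace}.

\section{Manifolds That Are Not Extendable}
\label{nonext}

In an extendable manifold, the first Chern class of the normal data of the fixed set must vanish on spheres that are null homotopic in the manifold. We construct an action for which this fails.

\begin{proof}[Proof of Theorem \ref{example}]
Let $F=S^2\times S^{j-2}$, and let $u$ generate $H^2(F)$. Let $\eta$ be a complex vector bundle of rank $k$ over $F$ with $c_1(\eta)=2u$. The sphere bundle $S(\eta\otimes\rho_n\oplus\epsilon)$ is a simply connected spin manifold modeled on $k\rho_n\oplus j\epsilon$, and $F$ is one of its two fixed components.

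Since $k>n$, the bundle $\eta$ has $n$ independent sections over $S^2$. They push $S^2$ into the free part and give an embedded $U(n)\times S^2$. The image of this sphere in the orbit space has trivial normal bundle, by the spin condition. Let $M$ be the result of equivariant surgery on $U(n)\times S^2$. Then $M$ is simply connected and has the same local model, and $F$ keeps its normal bundle. The sphere $S^2\sub F$ is null homotopic in $M$, because $\pi_2U(n)=0$.

Suppose $M=W^{U(1)}$ for a multiaxial $U(n+1)$-manifold $W$. By (M2), $M$ has codimension $2k$ in $W$. The submanifold $F$ is fixed by the maximal torus $T$ of $U(n+1)$, and hence by the whole group. Write $H^*(BT)={\bb Z}[t_0,\dots,t_n]$, with $t_0$ corresponding to $U(1)$. Let $\chi_0+u\chi_1$ be the restriction to $S^2\times BT$ of the equivariant Euler class of $M$ in $W$. By localization, $\chi_0\ne0$. The Euler class of $F$ in $W$ restricts to
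\[
(\chi_0+u\chi_1)\prod_{a=1}^n(t_a^k+2u\,t_a^{k-1}).
\]
It comes from $BU(n+1)$, so it is symmetric in $t_0,\dots,t_n$. Its term without $u$ is then divisible by $t_0^k$, and $\chi_0$ is a nonzero constant multiple of $t_0^k$.

The ratio of the coefficient of $u$ to the term without $u$ is also symmetric. Subtracting $2\sum_{a=0}^n1/t_a$, we find that $\chi_1/\chi_0-2/t_0$ is symmetric. This rational function has negative degree, and its only possible pole is along $t_0=0$. By symmetry it has no pole, so it is zero. Thus $\chi_1$ is a nonzero multiple of $t_0^{k-1}$.

On the other hand, $U(1)$ acts trivially on $M$. So the restriction of the Euler class to this subgroup lies in $H^*(M)[t_0]$. Since $S^2$ is null homotopic in $M$, we get $\chi_1(t_0,0,\dots,0)=0$. This is a contradiction.
\end{proof}

\section{Multiaxial $Sp(n)$-Manifolds}
\label{quat}

For multiaxial $Sp(n)$-manifolds, the links between adjacent strata are homotopy equivalent to quaternionic projective spaces. We define the gaps by their quaternionic dimensions, and define $O_i$ and $E_i$ as before.

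\begin{theorem}
For any multiaxial $Sp(n)$-manifold $M$, there is a natural splitting
\[
S_{Sp(n)}(M)=\bigoplus_{i=0}^nS^{\alg}(O_i,E_{i+1}).
\]
Theorem \ref{replace} also holds with $Sp$ in place of $U$.
\end{theorem}

\begin{proof}
The facts (M1)--(M3), with $4(r+n)$ in (M2), and the splitting for even first gaps are in \cite[Section 8]{cwy}. Section \ref{general} does not involve the group. So we need only check Theorem \ref{duality}.

Lemma \ref{model} holds with quaternionic Hermitian matrices. The positive definite forms of rank $m$ make up a cell of dimension $2m^2-m$. Give the variables $x$ and $y$ degree $4$, and give $e_a$ degree $4a+1$. With these degrees, the cohomology rings of $BSp(l)$ and of the quaternionic Grassmannians, the Gysin formula and Schubert duality are the same as in the complex case. The subgroup $({\bb Z}/p)^i$ again has the same fixed points as $Sp(i)$, and $M^{-i}$ has codimension $4\kappa i$. So Propositions \ref{koszul}, \ref{linear} and \ref{local} hold with the same proofs.

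The proof of Theorem \ref{duality} uses two inequalities. Now $\Gamma^i_s$ lies in degrees at most $4is$, and $c=2i^2-i+4ri$ with $r=2s+1$. We have
\[
\deg(e_{s+1}\cdots e_{s+i})=2i^2+3i+4is>4is+2,\qquad c-8is=2i^2+3i>2,
\]
as required.
\end{proof}

\end{document}
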